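\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\btheta}{\boldsymbol{\theta}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}

\title{\bf Exact Significance Testing Under Arbitrary Covariance Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confidence bounds for the false discovery proportion are built from tests of intersection hypotheses, and such tests are hard to calibrate when the statistics are correlated. We construct a combined $P$-value that is exactly uniform for normal statistics with any known correlation matrix, of any dimension $p$ and any rank. It is obtained from the explosion time of an ordinary differential equation and needs no simulation, numerical integration of the null law, or asymptotics. One version of the test is computed in closed form in $O(p^2)$ operations. At level $\alpha$, the null probability that \v{S}id\'ak's test rejects and ours does not is at most about $\alpha^2/4$. Against a signal of unknown position and size, the version with constant weights is nearly as powerful as the Neyman--Pearson test at a level smaller by a factor of order $\log\log p$. All bounds are explicit and uniform over correlation matrices. Simultaneous bounds for the false discovery proportion follow.
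\end{abstract}

\section{Introduction}

Large-scale testing problems rarely involve independent statistics. In a genome-wide association study, neighboring markers are nearly copies of one another, and there are far more markers than subjects. The correlation matrix of the test statistics is then known, but it is singular and has no simple structure.

Such dependence changes the behavior of the false discovery proportion (FDP), whose expectation is the false discovery rate of Benjamini \& Hochberg (1995); see Efron (2007). Fan, Han \& Gu (2012) considered
\begin{equation}\label{model}
\bZ=(Z_1,\cdots,Z_p)^T\sim N(\bmu,\bSigma)
\end{equation}
with an arbitrary known correlation matrix $\bSigma=(\rho_{ij})$. They approximated the realized FDP as $p\to\infty$ by extracting principal factors, and they asked how the dependence could be used to obtain an optimal procedure for arbitrary $\bSigma$.

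Finite-sample statements about the FDP reduce to tests of intersection hypotheses, each of which asserts that a given set of means is zero (Genovese \& Wasserman 2006; Goeman \& Solari 2011). The available tests have different drawbacks. The test of \v{S}id\'ak (1967) is valid for every $\bSigma$, but its size can be a vanishing fraction of the nominal level $\alpha$. The Cauchy combination (Liu \& Xie 2020) and the harmonic mean $P$-value (Wilson 2019) adapt to strong correlation, but their calibration is approximate; see Ota (2026). The test of Simes (1986) has size at most $e\alpha$ for two-sided normal statistics (Wei 2026). Its exact validity is known only in special cases (Zhang 2026), and the associated Benjamini--Hochberg procedure can exceed its level (Dobriban 2026; Lei 2026). Resampling (Westfall \& Young 1993) needs at least of the order of $1/\alpha$ draws, which is costly at genome-wide levels.

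This paper gives a test that is exact for every $\bSigma$ and has power guarantees for every $\bSigma$. The idea is to push the observed vector outward along a vector field that expands the null distribution at a constant rate. The time needed to reach infinity is then exactly exponential, and a short time is evidence against the null hypothesis. Because the surviving points keep their normal distribution at all times, the comparison with \v{S}id\'ak's test reduces to a bivariate calculation, whatever the dimension. Because the field is the gradient of a Bayes factor, the test can also be compared with the most powerful one.

The scope should be stated plainly. We answer the optimality question of Fan, Han \& Gu (2012) only for intersection hypotheses, and only up to a factor of order $\log\log p$ in the level. We give no new point estimate of the FDP, and we do not settle the Simes conjecture.

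Section 2 describes the motivating model. Section 3 constructs the test and states the main results. Section 4 derives bounds for the FDP, and Section 5 lists what remains open. Proofs are in the Appendix.

\section{Motivation of the Study}

Let $\bX$ be an $n\times p$ matrix of marker codings whose columns are centered and have unit length. Suppose that the trait follows $\bY=\theta_0\mathbf{1}+\bX\btheta+\sigma\boldsymbol{\varepsilon}$, with $\boldsymbol{\varepsilon}\sim N(0,\mathbf{I}_n)$ independent of $\bX$. We condition on $\bX$ and put $\bSigma=\bX^T\bX$. No relation between $n$ and $p$ is assumed.

\begin{proposition}
The marginal statistics $\bZ=\bX^T\bY/\sigma$ satisfy (\ref{model}) with $\bmu=\bSigma\btheta/\sigma$. If $\btheta=0$ and $r^2\sim\chi^2_{n-1}$ is drawn independently, then $r\bX^T\bY/\|\bY-\overline{Y}\mathbf{1}\|\sim N(0,\bSigma)$.
\end{proposition}

The first claim is immediate. The second holds because the normalized residual vector is uniform on the unit sphere orthogonal to $\mathbf{1}$. Thus our statements about the null distribution also cover unknown $\sigma$, at the price of one random draw.

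A single causal marker $j$ produces the mean
\begin{equation}\label{alt}
\bmu=\beta\bSigma\be_j,
\end{equation}
where $\be_j$ is the $j$th coordinate vector. The model in which $\bmu$ itself has one nonzero entry also leads to (\ref{alt}) when $\bSigma$ is invertible. One replaces $\bZ$ by the standardized coordinates of $\bSigma^{-1}\bZ$, as in Hall \& Jin (2010), and $\bSigma$ by their correlation matrix.

\section{Testing an Intersection Hypothesis}

We test $H_0:\bmu=0$ in (\ref{model}). Write $\phi$ and $\Phi$ for the standard normal density and distribution function, $\bPhi=1-\Phi$, and $P_i=2\bPhi(|Z_i|)$. A subscript $0$ on a probability or an expectation refers to $H_0$.

\subsection{An Exactly Uniform $P$-value}

Define
\begin{equation*}
\psi(x)=\frac{\Phi(x)-1/2}{\phi(x)}.
\end{equation*}
A \emph{schedule} is a family of probability vectors $\bw(s)=(w_1(s),\cdots,w_p(s))$, $s\ge0$, that is piecewise constant with finitely many pieces on bounded intervals. It may depend on $\bSigma$ but not on $\bZ$. The default choice is $w_i\equiv1/p$.

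\begin{definition}
Let $\bz(s)$ be the solution of
\begin{equation}\label{ode}
z_j'(s)=\sum_{i=1}^p w_i(s)\rho_{ij}\psi(z_i(s)),\qquad z_j(0)=Z_j,\qquad j=1,\cdots,p,
\end{equation}
and let $[0,T)$ be its maximal interval of existence. The \emph{escape $P$-value} is $P^*=1-e^{-T}$.
\end{definition}

\begin{theorem}
For every correlation matrix $\bSigma$, every schedule, every $s\ge0$ and every Borel set $B\subset\mathbb{R}^p$,
\begin{equation}\label{stat}
\mathrm{Pr}_0\{T>s,\ \bz(s)\in B\}=e^{-s}\,\mathrm{Pr}_0(\bZ\in B).
\end{equation}
In particular, $P^*$ is exactly uniform on $(0,1)$ under $H_0$.
\end{theorem}

From now on let $\tau=-\log(1-\alpha)$. The level $\alpha$ test rejects when $T\le\tau$, so (\ref{ode}) only has to be followed up to time $\tau$. The following cases are explicit.

\textbf{Example 1: [Independence]} Let $\bSigma=\mathbf{I}$ and let the weights be constant and positive. Then $2\Phi(z_i(s))-1=e^{w_is}\{2\Phi(Z_i)-1\}$. Hence $P^*=\min_i\{1-(1-P_i)^{1/w_i}\}$, which is the weighted \v{S}id\'ak $P$-value.

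\textbf{Example 2: [Repeated Statistics]} Suppose that the statistics form independent blocks and agree up to sign within each block. Then a block moves as a single coordinate carrying the total weight of its members. If there is only one block, $P^*=P_1$.

\textbf{Example 3: [One Pass]} Let $\bSigma$ be arbitrary, and take $\bw(s)=\be_i$ on the $i$th of $p$ equal subintervals of $[0,\tau]$. Then (\ref{ode}) can be solved explicitly. Start from $\bz=\bZ$, and for $i=1,\cdots,p$ do the following.
\begin{itemize}
\item If $2\bPhi(|z_i|)\le1-(1-\alpha)^{1/p}$, reject $H_0$ and stop.
\item Otherwise set $x=\Phi^{-1}\big(\tfrac12+(1-\alpha)^{-1/p}\{\Phi(z_i)-\tfrac12\}\big)$, and replace $\bz$ by $\bz+(x-z_i)\bSigma\be_i$.
\end{itemize}
This test has size exactly $\alpha$ and takes $O(p^2)$ operations for any $\alpha$. Several shorter passes form another schedule. Thus discretizing (\ref{ode}) one coordinate at a time introduces no error in the size.

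\subsection{Comparison with \v{S}id\'ak's Test}

Exactness alone is a weak requirement, since any conservative test can be made exact by randomization. Moreover, a coordinate in (\ref{ode}) can be pulled inward by the others, so a significant $Z_j$ need not lead to rejection. The next result shows that this happens rarely. Put
\begin{equation*}
a_j=\int_0^\tau w_j(s)\,ds,\qquad S_j=\{P_j\le1-e^{-a_j}\}.
\end{equation*}
The weighted \v{S}id\'ak test at level $\alpha$ rejects on $S_1\cup\cdots\cup S_p$.

\begin{theorem}
The following hold for every $\bSigma$, every schedule and every $\alpha\in(0,1)$.
\begin{itemize}
\item[(a)] Under $H_0$,
\begin{equation*}
\mathrm{Pr}_0\Big(\{P^*>\alpha\}\cap\bigcup_{j=1}^pS_j\Big)\le\frac{\tau-\alpha}{2}=\frac{\alpha^2}{4}+O(\alpha^3).
\end{equation*}
\item[(b)] Under (\ref{alt}), for every $\beta\in\mathbb{R}$ and every $j$ with $a_j>0$,
\begin{equation*}
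\mathrm{Pr}(P^*\le\alpha\mid S_j)\ge1-\alpha/2.
\end{equation*}
\end{itemize}
\end{theorem}

At $\alpha=0.05$ the bound in (a) is less than $0.00065$. Part (b) says that at least $97.5\%$ of the \v{S}id\'ak detections of a causal marker are kept. Neither bound involves $p$ or $\bSigma$. A user who wants to keep every \v{S}id\'ak rejection can combine Theorems 1 and 2(a).

\begin{corollary}
The test that rejects when either $P^*\le\alpha$ or \v{S}id\'ak's test rejects has size between $\alpha$ and $(\alpha+\tau)/2$, for every $\bSigma$.
\end{corollary}

\subsection{Near Optimality}

In this subsection the weights are constant. Define
\begin{equation*}
G(x)=\int_0^x\psi(y)\,dy,\qquad \Psi(\bz)=1+\sum_{i=1}^pw_iG(z_i),\qquad v_i=w_i\psi(Z_i).
\end{equation*}
We first bound the escape time in closed form.

\begin{proposition}
For every $\bSigma$ and every value $\bZ\in\mathbb{R}^p$,
\begin{equation}\label{closed}
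T\le\overline{T}:=\frac{\Psi(\bZ)}{\bv^T\bSigma\bv},
\end{equation}
with $\overline{T}=\infty$ if the denominator vanishes. Hence $1-e^{-\overline{T}}$ is a valid $P$-value.
\end{proposition}

As $|Z_j|\to\infty$ with the other coordinates fixed and $w_j>0$, we have $\overline{T}\sim P_j/w_j$, the Bonferroni $P$-value. When several correlated coordinates are large together, their terms add in $\bv^T\bSigma\bv$.

To see whether this uses the dependence efficiently, we compare with all tests. Consider the alternative (\ref{alt}) under the following condition.
\begin{itemize}
\item[(C)] The index $j$ is drawn with probabilities $w_1,\cdots,w_p$. Independently, $\beta$ is drawn from a symmetric law such that $|\beta|$ has a density supported on $[1,\infty)$ and bounded by $b\mapsto\kappa/b$.
\end{itemize}
For instance, if $\log|\beta|$ is uniform on $[\log b,\log 2b]$ for some $b\ge1$, then $\kappa=1/\log2$, whatever the value of $b$.

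\begin{theorem}
Assume (C). Let $\alpha\le1/e$ and $M=8+2\log\log(4p)$. For every $\bSigma$ and every test $\varphi$ of $H_0$ with size at most $a$,
\begin{equation}\label{oracle}
E\varphi(\bZ)\le\mathrm{Pr}(P^*\le\alpha)+\kappa\Big(\frac{Ma}{\alpha}+\alpha\Big),
\end{equation}
where the expectation and the probability are computed under the alternative. The same bound holds with $1-e^{-\overline{T}}$ in place of $P^*$.
\end{theorem}

The competitor $\varphi$ may be the Neyman--Pearson test, which knows the law of $\beta$. At level $\varepsilon\alpha/M$, its power exceeds that of the escape test by at most $\kappa(\varepsilon+\alpha)$. For $p=10^6$ we have $M<14$. The theorem applies to any finite list of standardized linear combinations of the data. Patterns with several signals can therefore be included by adding the corresponding statistics to $\bZ$, and $M$ grows only with the iterated logarithm of the length of the list.

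\textbf{Example 4: [Equal Correlation]} Let $\rho_{ij}=\rho\in(0,1)$ for $i\ne j$ and $w_i=1/p$. Let $\log|\beta|$ be uniform on $[\log b,\log2b]$, where $b^2/\log\log\log p\to\infty$ and $b^2=o(\log p)$.

Since $\max_i|Z_i|/\sqrt{2\log p}\to\sqrt{1-\rho}$ in probability, the power of \v{S}id\'ak's test at a fixed level tends to zero. On the other hand, the standardized average of the $Z_i$ has mean at least $\sqrt{\rho}\,b$ in absolute value, so the two-sided test based on it has power tending to one at level $M^{-2}$. Applying (\ref{oracle}) with $a=M^{-2}$ and $\alpha=M^{-1/2}$ shows that the escape test has power tending to one at every fixed level.

\subsection{Relation with Other Methods}

The closest statistical precedent is the Kac--Rice, or spacing, test of Taylor, Loftus \& Tibshirani (2016); its power is studied by Aza\"{\i}s, De Castro \& Mourareau (2018). That test is also analytic and exact for a general design. It conditions on the second knot of the lasso path, and for independent statistics its $P$-value is $P_{(1)}/P_{(2)}$. For large $p$ and small $\alpha$, it then accepts on a fraction of about $1/e$ of \v{S}id\'ak's null rejections. The corresponding fraction for the escape test is zero under independence, and Theorem 2(b) bounds it by $\alpha/2$ for each event $S_j$ under any $\bSigma$.

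The null law of $\max_i|Z_i|$ can be approximated by numerical integration (Genz 1992), and importance sampling gives valid randomized $P$-values (Harrison 2012). These methods need repeated draws or evaluations of an integrand, whereas Example 3 is a single deterministic pass. The statistic in (\ref{closed}) resembles the Cauchy and harmonic mean combinations, since $\psi(Z_i)$ has magnitude about $1/(|Z_i|P_i)$ for large $|Z_i|$. Unlike them, it uses $\bSigma$ and is valid at every level.

The mechanism behind Theorem 1 is not new. A field with constant divergence and sinks at prescribed points is the basis of gravitational allocation (Nazarov, Sodin \& Volberg 2007; Chatterjee, Peled, Peres \& Romik 2010), and Holden, Peres \& Zhai (2018) use the resulting exponential travel time on the sphere. Here the underlying measure is normal, the sinks lie at infinity, and $\psi$ solves a Stein equation (Stein 1986). To our knowledge, the use of this mechanism for testing is new, as are Theorems 2 and 3 and Proposition 2.

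\section{Bounding the False Discovery Proportion}

Now let $\bmu$ be arbitrary, and let $I_0=\{i:\mu_i=0\}$. A rejection set $R$ contains $V(R)=|R\cap I_0|$ false discoveries, so its FDP is $V(R)/|R|$. For a nonempty set $I$, let $P_I^*$ be the escape $P$-value computed from $(Z_i)_{i\in I}$ and its correlation matrix, and put $P_\emptyset^*=1$. By Theorem 1, $P_I^*$ is exactly uniform for every nonempty $I\subset I_0$, whatever the other means. The standard constructions of Goeman \& Solari (2011) and Meinshausen (2008) then give the following.

\begin{corollary}
For every $\bmu$ and $\bSigma$, each of the following statements holds with probability at least $1-\alpha$, simultaneously for all $R\subset\{1,\cdots,p\}$.
\begin{itemize}
\item[(a)] $V(R)\le\max\{|R\cap I|:P_I^*>\alpha\}$. When $\bmu=0$ the probability is exactly $1-\alpha$.
\item[(b)] $V(R)\le|R|-N(R)$. Here $\mathcal{T}$ is a fixed family of nonempty sets, any two of which are nested or disjoint. A set $I\in\mathcal{T}$ is called significant if $P_J^*\le\alpha|J|/p$ for every $J\in\mathcal{T}$ containing $I$, and $N(R)$ is the largest number of disjoint significant subsets of $R$.
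\end{itemize}
\end{corollary}

Part (a) involves all subsets and is practical only for small $p$. Part (b) requires at most $2p-1$ tests, and $\mathcal{T}$ may be obtained by hierarchical clustering of $\bSigma$. Neither part assumes sparsity or a factor structure.

\section{Discussion}

For normal statistics with a known correlation matrix, an intersection hypothesis can be tested at an exact level without simulation. The test keeps almost all rejections of \v{S}id\'ak's test. With constant weights it is also close to the most powerful test against a signal of unknown position and size. These properties hold for every correlation matrix.

Several problems remain. We do not know whether the factor $\log\log p$ in Theorem 3 is needed. We have no fast algorithm for the bound in Corollary 2(a), and no optimality theory for the resulting FDP bounds when there are many signals. Finally, the construction uses $\bSigma$, so it says nothing about whether Simes' test, which ignores $\bSigma$, has size at most $\alpha$ for all two-sided normal statistics.

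\section{Appendix}

Let $d$ be the rank of $\bSigma$. Write $\bSigma=\bU\bU^T$, where $\bU$ is $p\times d$ and its rows $\bu_i^T$ are unit vectors. Under $H_0$ we may take $\bZ=\bU\bg$, where $\bg$ has the standard normal law $\gamma$ on $\mathbb{R}^d$. For real $x$, let $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.

\begin{lemma}
The function $\psi$ is odd, $x\psi(x)\ge0$, and $\psi'(x)=1+x\psi(x)$. Moreover,
\begin{equation}\label{rep}
\frac{\bPhi(x)}{\phi(x)}=\int_0^\infty e^{-b^2/2-bx}\,db,\qquad
G(x)=\int_0^\infty e^{-b^2/2}\{\cosh(bx)-1\}\,\frac{db}{b},
\end{equation}
and $\log(1+G)$ is convex.
\end{lemma}

\noindent\textbf{Proof:} The first claims follow from the definition of $\psi$. The first formula in (\ref{rep}) follows by completing the square. Applying it at $x$ and $-x$ gives $\psi(x)=\int_0^\infty e^{-b^2/2}\sinh(bx)\,db$, and integrating gives the second formula.

For the convexity we need $\psi^2\le(1+G)\psi'$. By symmetry it suffices to show that $H=\psi^2/\psi'-G$ is at most $1$ on $[0,\infty)$. From $\psi''=\psi+x\psi'$ and $x\psi=\psi'-1$ we get $(\psi')^2-\psi\psi''=\psi'-\psi^2$. Therefore
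\begin{equation*}
H'=\psi\,\frac{\psi'-\psi^2}{(\psi')^2}.
\end{equation*}
Wherever $H>1$ we have $\psi^2>\psi'$, and hence $H'<0$. Since $H(0)=0$, the function $H$ never exceeds $1$. \qed

\medskip
\noindent\textbf{Proof of Theorem 1:} The solution of (\ref{ode}) is $\bz(s)=\bU\bg(s)$, where $\bg(0)=\bg$ and
\begin{equation*}
\bg'(s)=F_s(\bg(s)),\qquad F_s(\bh)=\sum_{i=1}^pw_i(s)\psi(\bu_i^T\bh)\bu_i.
\end{equation*}
Since $\bU$ is injective, the two equations have the same explosion time.

Suppose first that the weights are constant, and write $F$ for the field. It is smooth, and $\bh^TF(\bh)\ge0$ by Lemma 1. Solutions of the reversed equation $\bh'=-F(\bh)$ therefore have nonincreasing norm and exist for all positive times. Let $Q_s$ be the time $s$ map of the reversed equation. It is a diffeomorphism from $\mathbb{R}^d$ onto the open set $\{T>s\}$, and its inverse is $\bg\mapsto\bg(s)$.

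Because $\|\bu_i\|=1$, Lemma 1 gives
\begin{equation*}
\mathrm{div}\,F(\bh)-\bh^TF(\bh)=\sum_{i=1}^pw_i\big\{\psi'(\bu_i^T\bh)-(\bu_i^T\bh)\psi(\bu_i^T\bh)\big\}=1.
\end{equation*}
Let $\phi_d$ be the density of $\gamma$. By Liouville's formula,
\begin{equation*}
\frac{d}{ds}\log\big\{\phi_d(Q_s\bh)\det DQ_s(\bh)\big\}=(Q_s\bh)^TF(Q_s\bh)-\mathrm{div}\,F(Q_s\bh)=-1.
\end{equation*}
A change of variables now gives $\gamma(Q_sA)=e^{-s}\gamma(A)$ for every Borel set $A$. Taking $A=\{\bh:\bU\bh\in B\}$ proves (\ref{stat}).

For a general schedule, compose the maps belonging to the successive pieces. The factors multiply to $e^{-s}$. Finally, the choice $B=\mathbb{R}^p$ shows that $T$ is standard exponential, so $P^*$ is uniform. \qed

\medskip
For $x\ne0$ let $\ell(x)=-\log\{2\Phi(|x|)-1\}$, and put $\ell(0)=\infty$. Then $\ell'=-1/\psi$ away from zero, $S_j=\{\ell(Z_j)\le a_j\}$, and $\ell(Z_j)$ is standard exponential under $H_0$. The key to Theorem 2 is the following bound, which does not depend on the correlation.

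\begin{lemma}
For all $i,j$ and all $x\ne0$,
\begin{equation*}
E_0\Big[\Big\{\frac{\rho_{ij}\psi(Z_i)}{\psi(Z_j)}\Big\}^-\,\Big|\,Z_j=x\Big]\le\frac{e^{\ell(x)}-1}{2}.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof:} The case $\rho_{ij}=0$ is trivial. After changing signs, we may assume that $x>0$ and $\rho=\rho_{ij}>0$. Since $\bPhi-1/2\le\bPhi/2$, we have $\psi(y)^-\le\bPhi(y)/\{2\phi(y)\}$ for all $y$. Given $Z_j=x$, the law of $Z_i$ is $N(\rho x,1-\rho^2)$. Using (\ref{rep}) twice,
\begin{align*}
\rho E_0\{\psi(Z_i)^-\mid Z_j=x\}
&\le\frac{\rho}{2}\int_0^\infty e^{-b^2/2}E_0(e^{-bZ_i}\mid Z_j=x)\,db\\
&=\frac{\rho}{2}\int_0^\infty e^{-b^2\rho^2/2-b\rho x}\,db=\frac{\bPhi(x)}{2\phi(x)}.
\end{align*}
Dividing by $\psi(x)$ gives $\bPhi(x)/\{2\Phi(x)-1\}=(e^{\ell(x)}-1)/2$. \qed

\medskip
\noindent\textbf{Proof of Theorem 2:} Fix $j$ with $a_j>0$, and fix $c\in(0,a_j]$. Let $c(s)=c-\int_0^sw_j(t)\,dt$, and let $s_0\le\tau$ be the first zero of this function. Put $A=\{\ell(Z_j)\le c,\ T>\tau\}$. We first show that
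\begin{equation}\label{flux}
\mathrm{Pr}_0(A)\le\frac12\int_0^{s_0}e^{-s}\big\{1-e^{-c(s)}\big\}\,ds.
\end{equation}

Let $m(s)=\ell(z_j(s))-c(s)$. On $A$ we have $m(0)\le0$. We also have $m(s_0)>0$, because $z_j(s_0)$ is finite. By (\ref{ode}), for almost every $s$ with $z_j(s)\ne0$,
\begin{equation*}
m'(s)=-\sum_{i\ne j}w_i(s)\frac{\rho_{ij}\psi(z_i(s))}{\psi(z_j(s))}\le D_s(\bz(s)),
\end{equation*}
where
\begin{equation*}
D_s(\bz)=\sum_{i\ne j}w_i(s)\Big\{\frac{\rho_{ij}\psi(z_i)}{\psi(z_j)}\Big\}^-.
\end{equation*}
For $\varepsilon>0$ let $\chi_\varepsilon(m)=\min(m^+/\varepsilon,1)$. On $A$ the function $s\mapsto\chi_\varepsilon(m(s))$ is Lipschitz on $[0,s_0]$, since it equals $1$ whenever $z_j(s)$ is close to zero. It vanishes at $s=0$. Hence
\begin{equation*}
I(A)\chi_\varepsilon(m(s_0))\le\frac1\varepsilon\int_0^{s_0}I(T>s)\,I\{0<m(s)<\varepsilon\}\,D_s(\bz(s))\,ds.
\end{equation*}
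By Theorem 1 and Lemma 2, the expectation of the integrand is
\begin{align*}
e^{-s}E_0\big[I\{c(s)<\ell(Z_j)<c(s)+\varepsilon\}D_s(\bZ)\big]
&\le e^{-s}\int_{c(s)}^{c(s)+\varepsilon}e^{-y}\,\frac{e^y-1}{2}\,dy\\
&\le\frac{\varepsilon}{2}\,e^{-s}\big\{1-e^{-c(s)-\varepsilon}\big\}.
\end{align*}
As $\varepsilon\downarrow0$, the variable $\chi_\varepsilon(m(s_0))$ increases to $1$ on $A$. This proves (\ref{flux}).

For (a), take $c=a_j$, so that $1-e^{-c(s)}\le c(s)=\int_s^\tau w_j(t)\,dt$. Indices with $a_j=0$ contribute nothing. Summing (\ref{flux}) over $j$ gives the bound
\begin{equation*}
\frac12\int_0^\tau e^{-s}(\tau-s)\,ds=\frac{\tau-\alpha}{2}.
\end{equation*}

For (b), use $c(s)\le c$ and $\int_0^\tau e^{-s}ds=\alpha$ in (\ref{flux}) to obtain
\begin{equation}\label{each}
\mathrm{Pr}_0\{\ell(Z_j)\le c,\ T>\tau\}\le\frac{\alpha}{2}\,\mathrm{Pr}_0\{\ell(Z_j)\le c\}\qquad\text{for all }c\in(0,a_j].
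\end{equation}
The likelihood ratio of (\ref{alt}) with respect to $H_0$ is $e^{\beta Z_j-\beta^2/2}$. Since $\psi$ is odd, both $T$ and $S_j$ are unchanged when $\bZ$ is replaced by $-\bZ$. For events defined by them, we may therefore replace the likelihood ratio by $L_j=e^{-\beta^2/2}\cosh(\beta Z_j)$, which is a nonincreasing function of $\ell(Z_j)$.

Up to a null set, each event $S_j\cap\{L_j>t\}$ is either empty or of the form $\{\ell(Z_j)\le c\}$ with $0<c\le a_j$. Applying (\ref{each}) to these events and integrating over $t>0$ gives $\mathrm{Pr}(S_j\cap\{T>\tau\})\le(\alpha/2)\mathrm{Pr}(S_j)$. \qed

\medskip
\noindent\textbf{Proof of Proposition 2:} For $\bh\in\mathbb{R}^d$ let $f(\bh)=\log\Psi(\bZ+\bU\bh)$. The function $\Psi(\bz)=\sum_iw_i\{1+G(z_i)\}$ is a sum of log-convex functions by Lemma 1, so $f$ is convex. The solution of (\ref{ode}) is $\bz(s)=\bZ+\bU\bh(s)$, where $\bh(0)=0$ and $\bh'=e^{f}\nabla f$. Along this path,
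\begin{equation*}
\frac{d}{ds}\|\nabla f\|^2=2e^f\,(\nabla f)^T(\nabla^2f)(\nabla f)\ge0,\qquad
\frac{d}{ds}e^{-f}=-\|\nabla f\|^2.
\end{equation*}
Thus $0<e^{-f(\bh(s))}\le e^{-f(0)}-s\|\nabla f(0)\|^2$ for all $s<T$. Since $\nabla f(0)=\bU^T\bv/\Psi(\bZ)$, it follows that
\begin{equation}\label{grad}
T\le\frac{1}{\Psi(\bZ)\|\nabla f(0)\|^2}=\overline{T}.
\end{equation}
The validity of $1-e^{-\overline{T}}$ follows from Theorem 1. \qed

\medskip
\noindent\textbf{Proof of Theorem 3:} By Proposition 2 it suffices to prove the bound for the test that rejects when $\overline{T}\le\tau$. Write $Y=\Psi(\bZ)$. Under the alternative we again have $\bZ=\bU\bg$, now with $\bg\sim N(\beta\bu_j,\mathbf{I}_d)$ given $j$ and $\beta$. By (C) and (\ref{rep}), the likelihood ratio $L$ of the alternative satisfies
\begin{equation}\label{lr}
L\le\kappa\sum_{i=1}^pw_i\int_1^\infty e^{-b^2/2}\cosh(bZ_i)\,\frac{db}{b}\le\kappa Y,
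\end{equation}
because $\int_1^\infty b^{-1}e^{-b^2/2}db<1$.

We next show that $\mathrm{Pr}_0(Y\le M)\ge1/2$. Let $x_0=\sqrt{2\log(4p)}>1$. Then $\mathrm{Pr}_0(\max_i|Z_i|>x_0)\le pe^{-x_0^2/2}=1/4$. The function $2\psi\bPhi=(1-2\bPhi)\bPhi/\phi$ is at most $1/\{8\phi(1)\}<0.52$ on $[0,1]$, and at most $1/x$ for $x\ge1$. Hence
\begin{equation*}
E_0\{G(Z_i)I(|Z_i|\le x_0)\}\le\int_0^{x_0}2\psi(x)\bPhi(x)\,dx\le0.52+\log x_0.
\end{equation*}
By Markov's inequality, with probability at least $1/2$ we have $Y\le1+4(0.52+\log x_0)$, and this is at most $M$.

Let $K=\{\bh:\Psi(\bU\bh)\le M\}$, and let $\Delta$ be the distance from $\bg$ to the closed set $K$. The Gaussian isoperimetric inequality (Borell 1975) states that a set of $\gamma$-measure at least $1/2$ has an $r$-neighborhood of measure at least $\Phi(r)$. Thus $\mathrm{Pr}_0(\Delta>r)\le e^{-r^2/2}/2$. Integrating this tail bound gives
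\begin{equation}\label{tail}
E_0\{\Delta^2I(\Delta>r)\}\le(r^2/2+1)e^{-r^2/2}.
\end{equation}

Put $\lambda=\log(1/\alpha)\ge1$, and suppose that $Y\ge M/\alpha$. The convex function $\bh\mapsto\log\Psi(\bU\bh)$ decreases by at least $\lambda$ from $\bg$ to the nearest point of $K$. Its gradient at $\bg$ therefore has norm at least $\lambda/\Delta$, and (\ref{grad}) gives $\overline{T}\le\Delta^2/(\lambda^2Y)$. If in addition $\overline{T}>\tau$, then, as $\tau\ge\alpha$,
\begin{equation*}
Y\le\frac{\Delta^2}{\alpha\lambda^2}\qquad\text{and}\qquad\Delta^2>M\lambda^2.
\end{equation*}
By (\ref{lr}) and (\ref{tail}), under the alternative,
\begin{align*}
\mathrm{Pr}(Y\ge M/\alpha,\ \overline{T}>\tau)
&\le\frac{\kappa}{\alpha\lambda^2}\Big(\frac{M\lambda^2}{2}+1\Big)e^{-M\lambda^2/2}\\
&\le\kappa\alpha\Big(\frac M2+1\Big)e^{2-M/2}\le\kappa\alpha.
\end{align*}
Here we used $\lambda\ge1$ and $M\ge8$. Finally, (\ref{lr}) gives
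\begin{align*}
E\varphi&\le E_0\{\varphi L\,I(Y<M/\alpha)\}+\mathrm{Pr}(Y\ge M/\alpha)\\
&\le\frac{\kappa Ma}{\alpha}+\mathrm{Pr}(\overline{T}\le\tau)+\kappa\alpha,
\end{align*}
which is (\ref{oracle}). \qed

\medskip
\noindent\textbf{Proof of Corollary 2:} For (a), all the inequalities hold on the event $\{P^*_{I_0}>\alpha\}$, whose probability is at least $1-\alpha$. When $\bmu=0$, this event has probability exactly $1-\alpha$, and outside it the inequality fails for $R=\{1,\cdots,p\}$.

For (b), the maximal members of $\mathcal{T}$ contained in $I_0$ are disjoint. The probability that one of them, say $J$, satisfies $P_J^*\le\alpha|J|/p$ is therefore at most $\alpha$. If none does, every significant set contains an index outside $I_0$, and the bound follows. \qed

\end{document}
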